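\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\esm}{{\mathcal E}_M}
\newcommand{\evb}{{\mathcal E}_M^{\mathrm{VB}}}
\newcommand{\ns}{{\mathcal N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cinfty}{{\mathcal C}^\infty}
\newcommand{\comp}{\subset\subset}
\newcommand{\bfs}{\boldsymbol}
\newcommand{\ul}{\underline}
\newtheorem{thr}{\hspace*{-1mm}}[section]
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bc}{\begin{thr} {\bf Corollary. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bd}{\begin{thr} {\bf Definition. }}
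\newcommand{\brem}{\begin{thr} {\bf Remark. }\rm}
\newcommand{\et}{\end{thr}}

\begin{document}

\title{Composition of manifold-valued generalized functions by pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that composition of c-bounded Colombeau generalized
functions between manifolds is well defined, with no further condition on the
maps. One estimate for pullbacks of scalar functions is applied twice. The
tools are the chain rule, the mean value theorem and cut-off functions. The
same means yield the metric description of equivalence of order zero and the
point value theorems for generalized maps, sections and vector bundle
homomorphisms.
\end{abstract}

\section{Introduction}\label{intro}

Flows of singular vector fields and geodesics of singular metrics lead to
generalized functions whose values lie in a manifold. In the special version of
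Colombeau's theory (\cite{c1,book}), Kunzinger \cite{K} constructed a space
$\gs[X,Y]$ of such functions, extending a local construction of Aragona and
Biagioni \cite{AB}. His composition theorem (\cite{K}, Th.\ 2.16) states that
composing representatives of $u\in\gs[X,Y]$ and $v\in\gs[Y,Z]$ gives a
well-defined element of $\gs[X,Z]$, provided that
\begin{equation}\label{onechart}
\forall K\comp Y\ \exists\eps_0>0\ \exists\mbox{ a chart $(U,\zeta)$ in $Z$}:
\quad\overline{\textstyle\bigcup_{\eps<\eps_0}v_\eps(K)}\comp U.
\end{equation}
The difficulty lies in changing the representative of $u$. One would like to
apply the mean value theorem to $v_\eps$ between $u_\eps(p)$ and $u'_\eps(p)$.
However, the domain of a coordinate expression of $v_\eps$ varies with $\eps$,
and without (\ref{onechart}) there is no immediate reason for it to contain the
segment joining these points.

The earlier proofs known to us all pass through a weaker relation, equivalence
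of order zero. In \cite{K} this relation is first described by Riemannian
distances and then by generalized point values, using convex neighborhoods and
the theorems of Nomizu--Ozeki and Hopf--Rinow. Kunzinger, Steinbauer and Vickers
(\cite{KSV}, Th.\ 3.6) removed condition (\ref{onechart}). They take the order
zero statement from \cite{K} and recover the derivatives by combining test
functions on the target with a Landau-type interpolation theorem
(\cite{found}, Th.\ 13.1). The shortest treatment we know is that of Nigsch
(\cite{N}, Sec.\ 4), written for a full Colombeau algebra. It avoids point
values, and consists of the metric description, a proof that composition
respects moderateness and equivalence of order zero, the test function
criteria, and the same passage from order zero to all orders.

In Section \ref{maps} we prove the composition theorem directly and without
(\ref{onechart}). For a test function $f$ on $Z$ we write
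$$
f\circ(v_\eps\circ u_\eps)=(f\circ v_\eps)\circ u_\eps .
$$
The scalar function $f\circ v_\eps$ is defined on all of $Y$, so the mean value
theorem applies to it on any coordinate ball. Moreover, the passage from $f$ to
$f\circ v_\eps$ and the passage from $f\circ v_\eps$ to
$f\circ v_\eps\circ u_\eps$ are instances of a single estimate, which treats
derivatives of all orders alike. Equivalence of order zero, its metric
description and the interpolation theorem thus drop out of the argument. The
complete proof consists of Lemmas \ref{pull} and \ref{test} and the few lines
following Theorem \ref{main}. We then prove the other two theorems of \cite{K},
namely the metric description (Th.\ 2.10 there) and, in Section \ref{bundles},
the point value theorem for sections and vector bundle homomorphisms
(Th.\ 3.7 there), again without (\ref{onechart}). No result of Colombeau theory
is used in these proofs.

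The theorems are due to \cite{K,KSV}; our contribution is the shorter route to
them. The idea of replacing charts on the target by test functions, and with it
Lemma \ref{test} and its vector bundle analogue, comes from \cite{KSV}. The
pullback of a scalar generalized function is also known: see \cite{book},
Prop.\ 1.2.8 for open subsets of Euclidean space and \cite{V} for manifolds.
We prove it straight from the definitions so that it can serve as the starting
point. Generalized points are viewed as constant maps in \cite{KSV},
Cor.\ 3.4, and testing at points where an estimate is worst is the method of
\cite{OK}.

We close the introduction with some notation. Manifolds are smooth, paracompact
and Hausdorff, and may have dimension zero. We write $K\comp V$ if $K$ is a
compact subset of the open set $V$, and $\D(Y)$ for the smooth real functions
of compact support on $Y$. The distance $d_h$ of a Riemannian metric $h$ is
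taken to be $\infty$ between different components. Nets indexed by $I=(0,1]$
are denoted by one letter, $u=(u_\eps)_\eps$, and are composed or subtracted
for each $\eps$ separately. A smooth map is identified with its constant net.

Let $a_\eps(p)$ be a number, vector or multilinear map, defined for $p$ in a
set $A_\eps$. We call it {\em moderate} on $A_\eps$ if
$\sup_{A_\eps}|a_\eps|=O(\eps^{-N})$ for some $N$, and {\em negligible} on
$A_\eps$ if $\sup_{A_\eps}|a_\eps|=O(\eps^{m})$ for every $m$. Here
$\eps\to0$ and $\sup\emptyset=0$. A moderate quantity times a negligible one is
negligible, whence:
\begin{itemize}
\item[(P)] A fixed polynomial in moderate quantities is moderate. If these
quantities change by negligible amounts, so does the polynomial.
\end{itemize}
A net $g$ of smooth $\K$-valued functions on $X$ ($\K=\R$ or $\C$) belongs to
$\esm(X)$, resp.\ $\ns(X)$, if $D^{(k)}(g_\eps\circ\vphi^{-1})$ is moderate,
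resp.\ negligible, on $\vphi(L)$ for every $k\in\N_0$, every chart $(V,\vphi)$
and every $L\comp V$. Note that in $\ns(X)$ we require the estimates for all
derivatives.

\section{Composition of generalized mappings}\label{maps}

We start from the definitions of \cite{K}. In both of them, $(V,\vphi)$ and
$(W,\psi)$ run through all charts of $X$ and $Y$, and $L\comp V$, $L'\comp W$
are arbitrary.

\bd\label{moddef}
A net $u\in\cinfty(X,Y)^I$ belongs to $\esm[X,Y]$ if
\begin{itemize}
\item[(i)] $u$ is c-bounded: for each $K\comp X$ there is $K'\comp Y$ with
$u_\eps(K)\subseteq K'$ for small $\eps$.
\item[(ii)] For each $k\in\N$,
$D^{(k)}(\psi\circ u_\eps\circ\vphi^{-1})(\vphi(p))$ is moderate on
$L\cap u_\eps^{-1}(L')$.
\end{itemize}
\et

\bd\label{eqdef}
For $u,u'\in\esm[X,Y]$ we write $u\sim u'$ if
\begin{itemize}
\item[(i)] For some Riemannian metric $h$ on $Y$,
$d_h(u_\eps(p),u'_\eps(p))\to0$ uniformly on compact subsets of $X$.
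\item[(ii)] For each $k\in\N_0$,
$D^{(k)}(\psi\circ u_\eps\circ\vphi^{-1}
-\psi\circ u'_\eps\circ\vphi^{-1})(\vphi(p))$ is negligible on
$L\cap u_\eps^{-1}(L')\cap{u'_\eps}^{-1}(L')$.
\end{itemize}
We put $\gs[X,Y]:=\esm[X,Y]/\!\sim$ and denote the class of $u$ by $\cl[u]$.
If (i) holds and (ii) holds for $k=0$, we write $u\sim_0u'$ (equivalence of
order zero).
\et

By a {\em ball} in a chart $(W,\psi)$ we mean the preimage of a closed
Euclidean ball contained in $\psi(W)$. Let $u,u'$ be c-bounded and satisfy
Definition \ref{eqdef}\,(i), and let $K\comp X$. Then:
\begin{itemize}
\item[(B)] There are finitely many balls, in charts from any prescribed atlas
of $Y$, such that for small $\eps$ and every $p\in K$ one of them contains both
$u_\eps(p)$ and $u'_\eps(p)$.
\end{itemize}
Indeed, take a compact set containing $u_\eps(K)\cup u'_\eps(K)$ for small
$\eps$, and cover it by the interiors of finitely many balls. For small $\eps$,
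$\sup_Kd_h(u_\eps,u'_\eps)$ is less than a Lebesgue number of this cover.

The following lemma is the estimate on which everything rests.

\blem\label{pull}
Let $u\sim u'$ in $\esm[X,Y]$, and let $g,g'\in\esm(Y)$ with
$g-g'\in\ns(Y)$. Then $g\circ u$ and $g'\circ u'$ belong to $\esm(X)$, and
$g\circ u-g'\circ u'\in\ns(X)$.
\et
\pr Fix a chart $(V,\vphi)$ of $X$, $L\comp V$ and a multi-index $\alpha$. By
(B) it suffices to estimate on
$A_\eps=L\cap u_\eps^{-1}(B)\cap{u'_\eps}^{-1}(B)$ for one ball $B$ in a chart
$(W,\psi)$. We identify $V$ and $W$ with their images under $\vphi$ and $\psi$.
By the chain rule, $\pa^\alpha(g_\eps\circ u_\eps)(p)$ is, for $p\in A_\eps$, a
fixed polynomial in
\begin{equation}\label{args}
(\pa^\beta g_\eps)(u_\eps(p))\quad(|\beta|\le|\alpha|)
\qquad\mbox{and}\qquad
\pa^\gamma u_\eps(p)\quad(1\le|\gamma|\le|\alpha|).
\end{equation}
These quantities are moderate on $A_\eps$. When $(g,u)$ is replaced by
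$(g',u')$, those of the second kind change negligibly by Definition
\ref{eqdef}\,(ii). By the mean value theorem on the convex set $B$, those of
the first kind change by at most
$$
|u_\eps(p)-u'_\eps(p)|\,\sup_B\|D\pa^\beta g_\eps\|
+\sup_B|\pa^\beta(g_\eps-g'_\eps)|,
$$
which is negligible on $A_\eps$ as well. Now apply (P). \ep

Conversely, pullbacks of test functions detect moderateness and equivalence
(cf.\ \cite{KSV}, Prop.\ 3.2 and Th.\ 3.3).

\blem\label{test}
Let $u,u'\in\cinfty(X,Y)^I$ be c-bounded. Suppose that for every $f\in\D(Y)$ we
have $f\circ u,\,f\circ u'\in\esm(X)$ and $f\circ u-f\circ u'\in\ns(X)$. Then
$u,u'\in\esm[X,Y]$ and $u\sim u'$, and Definition \ref{eqdef}\,(i) holds for
every $h$.
\et
\pr Given $L'\comp W$, choose $f\in\D(Y)^{\dim Y}$ equal to $\psi$ near $L'$.
Then $\psi\circ u_\eps=f\circ u_\eps$ near each point of $u_\eps^{-1}(L')$, and
likewise for $u'$. This gives (ii) in both definitions.

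Now let $h$, $K\comp X$ and $\delta>0$ be given, and let
$u_\eps(K)\subseteq K'\comp Y$ for small $\eps$. Choose finitely many
$f_j\in\D(Y)$, with supports of $d_h$-diameter less than $\delta$, such that at
each point of $K'$ one of them equals $1$. For small $\eps$ we have
$|f_j\circ u_\eps-f_j\circ u'_\eps|<1$ on $K$ for all $j$. Hence for $p\in K$
some $f_j$ vanishes neither at $u_\eps(p)$ nor at $u'_\eps(p)$, and so
$d_h(u_\eps(p),u'_\eps(p))<\delta$. \ep

\bt\label{main}
Let $u\sim u'$ in $\esm[X,Y]$ and $v\sim v'$ in $\esm[Y,Z]$. Then $v\circ u$
and $v'\circ u'$ belong to $\esm[X,Z]$ and are equivalent. Thus
$\cl[v]\circ\cl[u]:=\cl[v\circ u]$ is a well-defined element of $\gs[X,Z]$.
\et
\pr Composites of c-bounded nets are c-bounded. Let $f\in\D(Z)$. By Lemma
\ref{pull}, applied to $v,v'$ and the constant net $f$, the nets $g=f\circ v$
and $g'=f\circ v'$ lie in $\esm(Y)$ and $g-g'\in\ns(Y)$. By the same lemma,
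applied to $u,u'$ and $g,g'$, the nets $f\circ v\circ u$ and
$f\circ v'\circ u'$ lie in $\esm(X)$ and their difference lies in $\ns(X)$.
Lemma \ref{test} completes the proof. \ep

\brem
(i) By the two lemmas, elements $u,u'$ of $\esm[X,Y]$ are equivalent if and
only if $f\circ u-f\circ u'\in\ns(X)$ for all $f\in\D(Y)$. In particular,
$\sim$ is an equivalence relation and does not depend on the choice of $h$.

(ii) The proof does not use the interpolation theorem even implicitly. It
remains valid word for word if ``moderate'' is read as $O(1)$ and
``negligible'' as $O(\eps)$. For these asymptotics $\sim_0$ does not imply
$\sim$, as the nets $u_\eps(x)=\eps\sin(x\log\eps)$ and $u'_\eps=0$ on $\R$
show.
\et

We turn to the metric description of $\sim_0$ (\cite{K}, Th.\ 2.10). It can be
proved without geodesics.

\bt\label{metric}
Let $u,u'\in\esm[X,Y]$ and let $h$ be any Riemannian metric on $Y$. The
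following are equivalent.
\begin{itemize}
\item[(a)] $u\sim_0u'$.
\item[(b)] $d_h(u_\eps(p),u'_\eps(p))$ is negligible on every $K\comp X$.
\end{itemize}
\et
\pr (a)$\Rightarrow$(b): We may assume that $K$ lies in a chart domain. By (B)
it suffices to consider those $p\in K$ for which $u_\eps(p)$ and $u'_\eps(p)$
lie in a fixed ball $B$ in a chart $(W,\psi)$. The coefficients of $h$ are
bounded on $B$. So the coordinate segment joining the two points has $h$-length
at most $C|\psi(u_\eps(p))-\psi(u'_\eps(p))|$, which is negligible.

\noindent(b)$\Rightarrow$(a): Definition \ref{eqdef}\,(i) is clear. Every
$f\in\D(Y)$ has bounded differential with respect to $h$, so integration along
curves gives
\begin{equation}\label{lip}
|f(y)-f(y')|\le C_f\,d_h(y,y')\qquad(y,y'\in Y).
\end{equation}
Apply this to test functions which agree on $L'$ with the components of $\psi$.
\ep

A {\em compactly supported generalized point} of $X$ is a class of nets
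$p\in X^I$ which stay in a compact set for small $\eps$. Two such nets are
identified if $d_h(p_\eps,p'_\eps)$ is negligible, and the set of classes is
denoted by $\widetilde X_c$. Let $*$ be the one-point manifold. On $\esm[*,X]$
the relations $\sim$ and $\sim_0$ coincide trivially, so Theorem \ref{metric}
says that $\widetilde X_c=\gs[*,X]$. Evaluation at a point is therefore a
special case of composition.

\bc\label{points}
For $u\in\esm[X,Y]$ and $\tilde p=\cl[p]\in\widetilde X_c$, the point
$u(\tilde p):=\cl[(u_\eps(p_\eps))_\eps]\in\widetilde Y_c$ depends only on
$\cl[u]$ and $\tilde p$. Elements $u,u'$ of $\esm[X,Y]$ satisfy $u\sim_0u'$ if
and only if $u(\tilde p)=u'(\tilde p)$ for all $\tilde p\in\widetilde X_c$.
\et
\pr The first claim is Theorem \ref{main} for $*\to X\to Y$. Condition (b) of
Theorem \ref{metric} clearly implies equality of all point values. For the
converse, let $p_\eps$ be a point of $K$ at which $d_h(u_\eps,u'_\eps)$ is
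maximal. \ep

\brem
For Colombeau's asymptotics $\sim_0$ and $\sim$ do coincide (\cite{KSV},
Th.\ 3.3), although we never need this. The interpolation theorem
(\cite{found}, Th.\ 13.1 and the remark following it) states that an element
of $\esm(X)$ whose values are negligible on compact sets belongs to $\ns(X)$.
If $u\sim_0u'$, it applies to $f\circ u-f\circ u'$ by Lemma \ref{pull},
Theorem \ref{metric} and (\ref{lip}). Lemma \ref{test} then gives $u\sim u'$.
\et

\section{Vector bundle homomorphisms and their point values}\label{bundles}

The method carries over to vector bundles if functions linear on the fibers are
used as test functions. Let $E\to X$, $F\to Y$ and $G\to Z$ be $\K$-vector
bundles, all projections being denoted by $\pi$. A vector bundle chart
$(V,\Phi)$ is written as $\Phi(z)=(\vphi(\pi z),\bfs\vphi(z))$, and similarly
for $(W,\Psi)$. A homomorphism $u:E\to F$ with base map $\ul u$ has the local
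form
$$
\Psi\circ u\circ\Phi^{-1}(x,\xi)
=(\psi\circ\ul u\circ\vphi^{-1}(x),\,u^{(2)}(x)\,\xi),
$$
where the matrix $u^{(2)}$ depends on the two charts. We fix a bundle metric on
each bundle. Over a compact subset of $V$ the norms $\|z\|$ and
$|\bfs\vphi(z)|$ are uniformly comparable, and every compact subset of $X$ is a
finite union of such sets. We pass between these norms without comment.

The next definition is again that of \cite{K}. All vector bundle charts
$(V,\Phi)$ of $E$ and $(W,\Psi)$ of $F$, and all $L\comp V$, $L'\comp W$, are
admitted in it.

\bd\label{vbdef}
A net $u$ of smooth homomorphisms $E\to F$ belongs to $\evb[E,F]$ if
$\ul u\in\esm[X,Y]$ and $D^{(k)}u^{(2)}_\eps(\vphi(p))$ is moderate on
$L\cap\ul u_\eps^{-1}(L')$ for each $k\in\N_0$. For two such nets we write
$u\sim_{vb}u'$ if $\ul u\sim\ul u'$ and, for each $k\in\N_0$,
$$
D^{(k)}(u_\eps^{(2)}-{u'_\eps}^{(2)})(\vphi(p))\quad\mbox{is negligible on}
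\quad L\cap\ul u_\eps^{-1}(L')\cap{\ul u'_\eps}^{-1}(L').
$$
We write $u\sim_{vb0}u'$ if $\ul u\sim_0\ul u'$ and this estimate holds for
$k=0$. Finally, $\mathrm{Hom}_\gs[E,F]:=\evb[E,F]/\!\sim_{vb}$.
\et

Let $\sigma$ be a net of smooth functions $F\to\K$ which are linear on the
fibers. In a chart $(W,\Psi)$ we have
$\sigma_\eps(z)=a_\eps(\pi z)\,\bfs\psi(z)$ with a row vector $a_\eps$. We call
$\sigma$ moderate, resp.\ negligible, if in every chart the entries of $a$ lie
in $\esm(W)$, resp.\ $\ns(W)$. Given $L'\comp W$, we obtain smooth functions
on $F$, linear on the fibers, by multiplying the components of $\bfs\psi$ by a
function in $\D(W)$ that equals $1$ near $L'$. We call them {\em cut-off fiber
coordinates} for $L'$.

\blem\label{vbpull}
Let $u\sim_{vb}u'$ in $\evb[E,F]$. Let $\sigma,\sigma'$ be moderate nets of
fiberwise linear functions on $F$ with negligible difference. Then
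$\sigma\circ u$ and $\sigma'\circ u'$ are moderate and their difference is
negligible.
\et
\pr Localize as in the proof of Lemma \ref{pull}, taking the balls in domains
of vector bundle charts. The row vector of $\sigma_\eps\circ u_\eps$ is then
$a_\eps(\ul u_\eps(p))\,u_\eps^{(2)}(p)$. Its derivatives are fixed polynomials
in the derivatives of $u_\eps^{(2)}$ and in the quantities (\ref{args}), formed
with $\ul u$ and the entries of $a$. All of these are moderate and change
negligibly on passing to $(\sigma',u')$, the former by Definition \ref{vbdef}
and the latter as shown after (\ref{args}). Apply (P). \ep

\bt\label{vbmain}
Let $u\sim_{vb}u'$ in $\evb[E,F]$ and $v\sim_{vb}v'$ in $\evb[F,G]$. Then
$v\circ u$ and $v'\circ u'$ belong to $\evb[E,G]$, and
$v\circ u\sim_{vb}v'\circ u'$.
\et
\pr Theorem \ref{main} takes care of the base maps. Let $\sigma$ be the $j$-th
cut-off fiber coordinate for a compact set $L''$ in a chart of $G$. Two
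applications of Lemma \ref{vbpull} show that $\sigma\circ v\circ u$ and
$\sigma\circ v'\circ u'$ are moderate with negligible difference. Near any
point which $\ul v_\eps\circ\ul u_\eps$ maps into $L''$, the row vector of
$\sigma\circ v_\eps\circ u_\eps$ is the $j$-th row of
$(v_\eps\circ u_\eps)^{(2)}$, and likewise for $v'\circ u'$. This gives the
estimates of Definition \ref{vbdef}. \ep

\bd\label{vbpoints}
Consider nets $e\in E^I$ such that $\pi e$ is compactly supported and
$\|e_\eps\|$ is moderate. Two of them are identified if
\begin{itemize}
\item[(i)] $\cl[\pi e]=\cl[\pi e']$ in $\widetilde X_c$.
\item[(ii)] For every chart $(V,\Phi)$ and $L\comp V$,
$\bfs\vphi(e_\eps)-\bfs\vphi(e'_\eps)$ is negligible along those $\eps$ for
which $\pi e_\eps,\pi e'_\eps\in L$.
\end{itemize}
The set of classes is denoted by $E_c^{\sim_{vb}}$.
\et

Regard $\K$ as a vector bundle over $*$, and $e_\eps$ as the homomorphism
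$t\mapsto te_\eps$, whose local matrix is the column $\bfs\vphi(e_\eps)$.
Definition \ref{vbpoints} then becomes a case of Definition \ref{vbdef}, that
is, $E_c^{\sim_{vb}}=\mathrm{Hom}_\gs[\K,E]$. For
$\tilde p=\cl[p]\in\widetilde X_c$ we let $0_{\tilde p}$ be the class of the
zero vectors over $p_\eps$.

The space $\Gamma_\gs(X,E)$ of generalized sections is formed from the nets $s$
of smooth sections whose components lie in $\esm(V)$ in every chart $(V,\Phi)$.
One factors out those for which $\|s_\eps\|$ is negligible on compact sets. We
can now prove Prop.\ 3.6 and Th.\ 3.7 of \cite{K}, with condition
(\ref{onechart}) omitted (cf.\ \cite{KSV}, Sec.\ 4).

\bt
\begin{itemize}
\item[(i)] For $\cl[s]\in\Gamma_\gs(X,E)$ and
$\tilde p=\cl[p]\in\widetilde X_c$, the value
$s(\tilde p):=\cl[(s_\eps(p_\eps))_\eps]\in E_c^{\sim_{vb}}$ is well defined.
We have $\cl[s]=0$ if and only if $s(\tilde p)=0_{\tilde p}$ for all
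$\tilde p\in\widetilde X_c$.
\item[(ii)] For $\cl[v]\in\mathrm{Hom}_\gs[E,F]$ and
$\tilde e=\cl[e]\in E_c^{\sim_{vb}}$, the value
$v(\tilde e):=\cl[(v_\eps(e_\eps))_\eps]\in F_c^{\sim_{vb}}$ is well defined.
Elements $v,v'$ of $\evb[E,F]$ satisfy $v\sim_{vb0}v'$ if and only if
$v(\tilde e)=v'(\tilde e)$ for all $\tilde e\in E_c^{\sim_{vb}}$.
\end{itemize}
\et
\pr (i) The norm $\|s_\eps(p_\eps)\|$ is moderate, and a change of the
representative $s$ changes $s_\eps(p_\eps)$ by a vector of negligible norm. Let
$p\sim p'$ in $\esm[*,X]$, and let $\sigma$ be a cut-off fiber coordinate for
$L\comp V$. Then $\sigma\circ s\in\esm(X)$, so
$\sigma(s_\eps(p_\eps))-\sigma(s_\eps(p'_\eps))$ is negligible by Lemma
\ref{pull}. This is condition (ii) of Definition \ref{vbpoints}, so
$s(\tilde p)$ is well defined. Next, $s(\tilde p)=0_{\tilde p}$ means that
$\|s_\eps(p_\eps)\|$ is negligible. This holds if $\cl[s]=0$. For the converse,
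given $K\comp X$, let $p_\eps$ maximize $\|s_\eps\|$ on $K$.

(ii) The first claim is Theorem \ref{vbmain} for $\K\to E\to F$. For the
second, put $p_\eps=\pi e_\eps$ and
$A_\eps=L\cap\ul v_\eps^{-1}(L')\cap{\ul v'_\eps}^{-1}(L')$, with charts and
compact sets as in Definition \ref{vbdef}. Whenever $p_\eps\in A_\eps$,
\begin{equation}\label{fiber}
\bfs\psi(v_\eps(e_\eps))-\bfs\psi(v'_\eps(e_\eps))
=(v_\eps^{(2)}-{v'_\eps}^{(2)})(\vphi(p_\eps))\;\bfs\vphi(e_\eps).
\end{equation}
Suppose that $v\sim_{vb0}v'$. The base points of $v(\tilde e)$ and
$v'(\tilde e)$ agree by Corollary \ref{points}. For small $\eps$, $p_\eps$
stays in a finite union of compact subsets $L$ of chart domains. For each of
them the right side of (\ref{fiber}) is a negligible matrix times a moderate
vector. Hence $v(\tilde e)=v'(\tilde e)$.

Conversely, suppose that all point values agree. Taking
$\tilde e=0_{\tilde p}$ gives $\ul v\sim_0\ul v'$ by Corollary \ref{points}.
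Now fix the charts, $L\neq\emptyset$ and $L'$. If the compact set $A_\eps$ is
nonempty, let $(p_\eps,\xi_\eps)$ maximize
$|(v_\eps^{(2)}-{v'_\eps}^{(2)})(\vphi(p))\,\xi|$ over $p\in A_\eps$ and
$|\xi|\le1$. Otherwise take any $p_\eps\in L$ and $\xi_\eps=0$. The net
$e_\eps=\Phi^{-1}(\vphi(p_\eps),\xi_\eps)$ defines an element $\tilde e$ of
$E_c^{\sim_{vb}}$. By (\ref{fiber}) and $v(\tilde e)=v'(\tilde e)$, these
maxima are negligible. This is the estimate of Definition \ref{vbdef} for
$k=0$. \ep

\end{document}
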